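\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\AR}{\textsf{Anonymous Reserve}}
\newcommand{\UP}{\textsf{Uniform Pricing}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bF}{\boldsymbol{F}}

\title{The Query Complexity and Regret of Anonymous Reserve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who tunes the reserve of a second-price auction often sees outcomes but no bids. For i.i.d.\ bidders, the minimax regret is $\wt\Theta(T^{1/2})$ \cite{CGM15}. Jin, Lu and Xiao \cite{JLX23} asked what happens for non-identical bidders. We settle this question, up to logarithmic factors, for independent \emph{regular} and \emph{monotone-hazard-rate (MHR)} bidders.

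If the seller sees only the payment, the regret is $\wt\Theta(T^{3/5})$ for both classes, uniformly in the number $n\ge2$ of bidders. If she also sees who won, then for every fixed $n\ge2$ the regret is $\wt\Theta(T^{5/9})$ for regular bidders and $\wt\Theta(T^{7/13})$ for MHR bidders. The corresponding query complexities are $\wt\Theta(\eps^{-5/2})$, $\wt\Theta(\eps^{-9/4})$ and $\wt\Theta(\eps^{-13/6})$.

The lower bounds build on the flat-revenue constructions of Chen, Jin, Lu and Zhang \cite{CJLZ25} for uniform pricing. They also show that learning a reserve for two continuous MHR bidders takes $\Omega(\eps^{-2})$ full samples, which closes a second gap in \cite{JLX23}.
\end{abstract}

\section{Introduction}

{\AR} is the second-price auction with one reserve price for all bidders. It is a standard format on advertising exchanges, where the seller chooses the reserve but does not run the auction and may never see the bids. This raises a basic question:
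\begin{quote}
\emph{How quickly can a seller learn a good reserve from auction outcomes alone?}
\end{quote}
Under \emph{payment feedback}, the seller sees only her revenue. Under \emph{winner feedback}, she also sees who bought the item. We use two measures of performance, defined in Section~\ref{sec:prelim}.
\begin{itemize}
\item \emph{Query Complexity:} the number of auctions needed to find an $\eps$-optimal reserve.
\item \emph{Minimax Regret:} the revenue lost over $T$ auctions, relative to the best reserve.
\end{itemize}

\subsection{Previous Works: The Symmetric Case}

Cesa-Bianchi, Gentile and Mansour \cite{CGM15} obtained regret $\wt\Theta(T^{1/2})$ under payment feedback for $n\ge2$ i.i.d.\ bidders. Their algorithm rests on one fact:
\begin{quote}
\emph{For symmetric bidders, the law of the second-highest value determines the law of the highest.}
\end{quote}
A low reserve therefore reveals the revenue of every higher reserve. Regret $\wt O(T^{1/2})$ is also attainable without symmetry if the highest bid is disclosed \cite{CGGG17}, and for a single regular bidder \cite{SW24}.

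\subsection{This Work: The Asymmetric Case}

Jin, Lu and Xiao \cite{JLX23} studied non-identical bidders whose bids are visible. They left open the regret when only allocations and payments are visible. For unrestricted distributions, the answer $\wt\Theta(T^{2/3})$ follows from single-buyer pricing \cite{KL03,LSTW23a}: discretization gives the upper bound, and one bidder can make all others irrelevant. For the standard classes of independent regular or MHR bidders, we know of no earlier bounds beyond $\Omega(T^{1/2})$ and $\wt O(T^{2/3})$.

The closest work is by Chen, Jin, Lu and Zhang \cite{CJLZ25}, who treat {\UP}, where one take-it-or-leave-it price is offered to all buyers. They show that two regular or three MHR buyers already force regret $\Omega(T^{2/3})$. Their key idea is that competition can make the revenue curve flat while leaving room to plant many small bumps in it. We carry this idea over to auctions, where it leads to different rates.

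\subsection{Our Contributions}

\begin{quote}
\emph{With asymmetric regular or MHR bidders, the regret lies strictly between $T^{1/2}$ and $T^{2/3}$.}
\end{quote}

\noindent\textbf{1. Matching Bounds under Both Kinds of Feedback.}
We prove the following rates for every $n\ge2$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcc}
\hline
Feedback & Bidders & Query complexity & Minimax regret\\
\hline
payment & regular or MHR & $\wt\Theta(\eps^{-5/2})$ & $\wt\Theta(T^{3/5})$\\
winner & regular & $\wt\Theta(\eps^{-9/4})$ & $\wt\Theta(T^{5/9})$\\
winner & MHR & $\wt\Theta(\eps^{-13/6})$ & $\wt\Theta(T^{7/13})$\\
\hline
\end{tabular}
\end{center}
The bounds in the first row do not depend on $n$, and the algorithm runs in polynomial time without knowing $n$. In the other rows, the upper bounds hide constants depending on $n$, and we make no claim about running time.

\medskip\noindent\textbf{2. Insights behind the Lower Bounds.}
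In an auction, a low reserve reveals second prices everywhere above it, so the seller can look for all bumps at once. A bump must therefore be hidden from the second price. We use a strong and a weak bidder. We multiply one survival function by a small bump and divide the other by it. The law of the lower value is then exactly preserved, while the revenue rises.

The winner's identity still leaks information. Weakening the weak bidder reduces this leak, but it also leaves less room for bumps. Balancing the two effects gives the exponents $5/9$ and $7/13$.

\medskip\noindent\textbf{3. A Common Framework for the Upper Bounds.}
Our algorithms test a few reserves and interpolate between them. Under payment feedback, the main fact is a hidden convexity (Lemma~\ref{lem:hidden}). For any number of regular bidders, a suitable linear combination of the CDFs of the two highest values is locally convex, up to a second-order error. This is why the $T^{2/3}$ barrier of {\UP} disappears. Under winner feedback, we interpolate by regularity where competition is scarce, and by the observed winners and prices elsewhere.

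\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:lower} proves the three query lower bounds, and Sections~\ref{sec:payment} and~\ref{sec:winner} match them. Appendix~\ref{sec:regret} derives the regret bounds.

\section{Preliminaries}\label{sec:prelim}

We write $u\asymp v$ for $u=\Theta(v)$. The symbols $\wt O$ and $\wt\Theta$ hide logarithmic factors.

\subsection{Probability and Distribution}

An instance $\bF$ consists of $n\ge2$ independent values $v_i\in[0,1]$, with no atoms in $[0,1)$. Let $F_i(x)=\Pr[v_i<x]$, $q_i=1-F_i$ and $H_i=-\ln q_i$. Where they exist, $f_i=F_i'$ is the density and $h_i=H_i'$ is the hazard rate.

\begin{definition}[Regular and MHR Distributions]
$F_i$ is \emph{regular} if $1/q_i$ is convex on $\{x\in[0,1]:q_i(x)>0\}$. It is \emph{MHR} if $H_i$ is convex on this set.
\end{definition}

These are the usual conditions in convex form. Indeed $(1/q)''=(h'+h^2)/q$ has the sign of the derivative of the virtual value $x-1/h$ of \cite{M81}. Every MHR distribution is regular.

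\subsection{Anonymous Reserve}

Bidders bid their values, and ties are broken by a fixed rule. With reserve $r$, the item is sold if the highest value is at least $r$. The highest bidder then pays the larger of $r$ and the second-highest value. Define
\[
P=\prod_iF_i,\qquad U_i=\prod_{j\ne i}F_j,\qquad Q=P+\sum_iq_iU_i .
\]
Thus $P$ and $Q$ are the CDFs of the highest and second-highest values. The expected revenue is
\begin{equation}\label{eq:rev}
R(r)=r\,(1-P(r))+\int_r^1(1-Q(x))\dd x .
\end{equation}
Since $U_i\ge P$ and $\sum_iq_i\ge1-P$, we have
\begin{equation}\label{eq:QP}
Q-P\ge P(1-P),\qquad\text{that is,}\qquad 1-Q\le(1-P)^2 .
\end{equation}

Let $R^*=\max_rR(r)$, and call $r$ \emph{$\eps$-optimal} if $R(r)\ge R^*-\eps$. In each round $t$, an algorithm posts a reserve $r_t$, fresh values are drawn, and the algorithm receives payment or winner feedback. The \emph{query complexity} of a class is the least number of rounds that suffices to output an $\eps$-optimal reserve with probability at least $2/3$ on every instance in the class. The \emph{minimax regret} is the least worst-case value of $\mathbb E\sum_{t\le T}(R^*-R(r_t))$.

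\subsection{Information Theory and Concentration}

We use the chain rule for KL divergence, Pinsker's inequality $\mathrm{TV}\le\sqrt{\KL/2}$, and the bound $\KL(\mu,\mu')\le\int(\mathrm d\mu-\mathrm d\mu')^2/\mathrm d\mu'$.

Write $u\approx_\gamma v$ if $|\sqrt u-\sqrt v|\le\gamma$. This implies $|u-v|\le2\gamma\sqrt v+\gamma^2$. The next claim is the relative Vapnik--Chervonenkis inequality, specialized to intervals.

\begin{claim}[{\cite[Theorem 5.1]{BBL05}}]\label{cl:vc}
Let $\wh\mu$ be the empirical measure of $m\ge2$ independent draws from a law $\mu$ on $\mathbb R$. With probability at least $1-\delta$, every interval $J$ satisfies $\wh\mu(J)\approx_\gamma\mu(J)$, where $\gamma=O(\sqrt{\ln(m/\delta)/m})$.
\end{claim}

\section{$\Omega(\eps^{-5/2})$, $\Omega(\eps^{-9/4})$ and $\Omega(\eps^{-13/6})$ Lower Bounds}\label{sec:lower}

One family of two-bidder instances gives all three lower bounds.

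\begin{theorem}\label{thm:lower}
For every $n\ge2$, the query complexity of {\AR} is
\begin{enumerate}
\item[(i)] $\Omega(\eps^{-5/2})$ for MHR bidders under payment feedback;
\item[(ii)] $\Omega(\eps^{-9/4})$ for regular bidders under winner feedback;
\item[(iii)] $\Omega(\eps^{-13/6})$ for MHR bidders under winner feedback.
\end{enumerate}
\end{theorem}

\begin{remark}
We take the plan of the proof from \cite{CJLZ25}: flatten the revenue by competition, plant disjoint bumps, and show that the bump is hard to locate. Bumps whose height is quadratic in their width appear there for two MHR buyers, and earlier in \cite{LSTW23a} for learning a CDF. The new elements are the cancellation in the second price and the tunable weak bidder.
\end{remark}

\subsection{Lower Bound Construction}

The parameters are a width $\ell$, a probability $\eta$ and an integer $K\ge2$. We assume that $\ell$ and $\eta/\ell$ are below a small absolute constant. Let $I=[\frac12,\frac12+\ell]$ and $y=(x-\frac12)/\ell$.

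\paragraph{The base instance $\bF^0$.}
On $I$, the weak bidder has $q_2=\eta\exp(-y-y^2/8)$. The strong bidder solves
\begin{equation}\label{eq:ode}
xH_1'=1-\rho,\qquad H_1(\tfrac12)=\tfrac12,\qquad\text{where}\quad \rho=\beta\,(e^{H_1}-1),\quad\beta=\frac{xf_2-q_2}{F_2}.
\end{equation}
To the right of $I$, set $h_1=2$ and $h_2=2/\ell$, and put the remaining mass at $1$. On $[0,\frac12]$, set $H_1(x)=x$ and use one of two versions of the weak bidder.
\begin{itemize}
\item \emph{Regular version:} $1/q_2$ increases linearly from $1$ to $1/\eta$.
\item \emph{MHR version:} $H_2(x)=\gamma x$ with $\gamma=2\ln(1/\eta)$. Here we require $\eta=\Lambda\ell^2$ for a large absolute constant $\Lambda$, and take $\ell$ small enough that $8\le\gamma\le1/\ell$.
\end{itemize}

\paragraph{The hard instances $\bF^1,\dots,\bF^K$.}
Cut $I$ into $K$ disjoint intervals $I_1,\dots,I_K$ of equal length. Let $0<\eps\le c\eta/K^2$, where $c$ is a small absolute constant. Let $\psi_k=\eps\sin^2(\pi Ky)$ on $I_k$, and $\psi_k=0$ elsewhere. Define $\bF^k$ by
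\[
H_1^k=H_1-\psi_k,\qquad H_2^k=H_2+\psi_k .
\]
The product $q_1q_2$, and hence the law of the second-highest value, is the same in all instances.

\begin{lemma}[Regularity and MHR]\label{lem:shape}
All these distributions are well defined and regular. In the MHR version they are MHR.
\end{lemma}

\begin{proof}
On $I$ we have $h_2=(1+y/4)/\ell$ and $h_2'=1/(4\ell^2)$. So $f_2\asymp\eta/\ell$ and $-f_2'=q_2(h_2^2-h_2')\asymp\eta/\ell^2$. Hence
\[
\beta\asymp\frac\eta\ell,\qquad-\beta'=\frac{-xf_2'-2f_2+\beta f_2}{F_2}\asymp\frac\eta{\ell^2}.
\]
While $H_1\in[\frac12,1]$, we have $\rho\asymp\eta/\ell$ and thus $h_1\in[1,2]$. So the solution of \eqref{eq:ode} exists on $I$ and stays in $[\frac12,1]$. Also $-\rho'=-\beta'(e^{H_1}-1)-\beta e^{H_1}h_1\asymp\eta/\ell^2$. Differentiating \eqref{eq:ode} gives
\[
h_1'+h_1^2=\frac{-\rho'-\rho h_1}{x}\ge\frac{c_0\eta}{\ell^2}
\]
for an absolute constant $c_0>0$.

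The bump $\psi_k$ is continuously differentiable, with $|\psi_k'|=O(c\eta/\ell)$ and $|\psi_k''|=O(c\eta/\ell^2)$. For small $c$, every instance therefore satisfies, piecewise on $I$,
\[
\tfrac12\le h_1\le3,\qquad h_1'+h_1^2\ge\frac{c_0\eta}{2\ell^2},\qquad h_2\ge1,\qquad h_2'\ge0 .
\]
In the MHR version, $\Lambda=18/c_0$ also gives $h_1'\ge0$. The pieces outside $I$ have the required shape. Finally, the hazard rates can jump only at the ends of $I$, and those jumps are upward.
\end{proof}

\begin{lemma}[Revenue Functions]\label{lem:flat}
In $\bF^k$, every reserve outside $I_k$ loses at least $\eps/8$.
\end{lemma}

\begin{proof}
By \eqref{eq:rev}, the base revenue $R$ is continuous on $[0,1]$, with
\[
R'=q_1F_2(1-xh_1)+q_2F_1(1-xh_2).
\]
On $I$, equation \eqref{eq:ode} says exactly that $R'=0$. To the right of $I$, we have $xh_i\ge1$, so $R'\le0$. To the left of $I$, the regular version has $xh_i\le1$, so $R'\ge0$. The MHR version has
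\[
\frac{R'}{q_1F_2}=1-x-(\gamma x-1)\frac{e^x-1}{e^{\gamma x}-1}\ge\frac12-\gamma x\cdot\frac{2x}{\gamma^2x^2/2}=\frac12-\frac4\gamma\ge0 .
\]
So every point of $I$ maximizes $R$. Since $q_1q_2$ is unchanged, the revenue $R^k$ of $\bF^k$ satisfies
\[
R^k-R=x\big(q_1(e^{\psi_k}-1)+q_2(e^{-\psi_k}-1)\big).
\]
This vanishes outside $I_k$. At the midpoint of $I_k$ it is at least $x(q_1-q_2)\eps\ge\eps/8$.
\end{proof}

\subsection{Lower Bound Analysis}

\begin{lemma}[Information per Round]\label{lem:kl}
At reserve $r$, the KL divergence between the feedback under $\bF^0$ and under $\bF^k$ is $O(\eps^2)\cdot\mathbf 1[r\in I_k]$ for payment feedback. For winner feedback it is $O(\eps^2)\cdot(\mathbf 1[r\in I_k]+K\eta/\ell)$.
\end{lemma}

\begin{proof}
The outcomes in which at most one value reaches $r$ have probabilities $F_1F_2$, $q_1F_2$ and $q_2F_1$, evaluated at $r$. They are unchanged if $r\notin I_k$, and otherwise change by factors $1+O(\eps)$. In all other outcomes the payment is $\min(v_1,v_2)$, whose law is unchanged. This proves the first bound.

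For $r<x<1$, the outcome ``bidder $i$ wins and pays $x$'' has density $q_1q_2h_{3-i}$. It changes only on $I_k$, by $\pm q_1q_2\psi_k'$. This adds $O\big(\eta\int_{I_k}(\psi_k')^2\big)=O(\eps^2K\eta/\ell)$ to the bound.
\end{proof}

Now let $K$ be large, let $\eps=c\eta/K^2$, and choose the other parameters as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cllcccc}
\hline
Part & Feedback & Version & $\ell$ & $\eta$ & $\eps$ & $K\eps^{-2}$\\
\hline
(i) & payment & MHR & constant & $\Lambda\ell^2$ & $\Theta(K^{-2})$ & $\Theta(\eps^{-5/2})$\\
(ii) & winner & regular & constant & $K^{-2}$ & $\Theta(K^{-4})$ & $\Theta(\eps^{-9/4})$\\
(iii) & winner & MHR & $K^{-2}$ & $\Lambda K^{-4}$ & $\Theta(K^{-6})$ & $\Theta(\eps^{-13/6})$\\
\hline
\end{tabular}
\end{center}
In the last two rows, $K\eta/\ell=O(1/K)$.

\begin{lemma}[Identification]\label{lem:id}
There is a constant $c'>0$ such that the following holds in each row. If an algorithm outputs $\wh r$ after $T\le c'K\eps^{-2}$ rounds, then $\Pr_{\bF^k}[\wh r\in I_k]\le\frac12$ for some $k\ge1$.
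\end{lemma}

\begin{proof}
Let $T_k$ count the rounds with $r_t\in I_k$. By averaging, some $k$ satisfies
\[
\mathbb E_{\bF^0}[T_k]/T+\Pr\nolimits_{\bF^0}[\wh r\in I_k]\le2/K .
\]
By Lemma~\ref{lem:kl} and the chain rule, the transcripts under $\bF^0$ and $\bF^k$ have KL divergence $O(\eps^2T/K)$. This is at most $\frac18$ for small $c'$. Pinsker's inequality gives $\Pr_{\bF^k}[\wh r\in I_k]\le\frac2K+\frac14\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:flat} and~\ref{lem:id}, finding an $(\eps/10)$-optimal reserve takes more than $c'K\eps^{-2}$ rounds. Consecutive values of $K$ give values of $\eps$ within a constant factor, so the table proves the theorem for $n=2$.

For $n>2$, add bidders who are uniform on $[0,\iota]$. This changes each revenue by at most $\iota$. As $\iota\to0$, the probability that they affect any of the $T$ outcomes tends to $0$.
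\end{proof}

The same instances settle a question about full samples. For continuous MHR bidders, $\wt O(\eps^{-2})$ samples of the value vector suffice to learn a reserve with revenue $(1-\eps)R^*$ \cite[Theorem 1]{JLX23}. The best lower bound had exponent $3/2$ \cite{HMR18}; see also \cite[Remark B.2]{MXZ26}.

\begin{corollary}[Full Samples]
This task needs $\Omega(\eps^{-2})$ samples, already for two continuous MHR bidders.
\end{corollary}

\begin{proof}
Take the MHR version with $\ell$ constant, $K=2$ and $\eps\to0$. The likelihood ratio of $\bF^1$ and $\bF^2$ is $1+O(\eps)$, so one sample has KL divergence $O(\eps^2)$. By Lemma~\ref{lem:flat}, a reserve with revenue at least $(1-\eps/10)R^*$ tells them apart. Now apply Pinsker's inequality.
\end{proof}

\section{$\wt O(\eps^{-5/2})$ Upper Bound for Payment Feedback}\label{sec:payment}

\begin{theorem}\label{thm:payment}
For regular bidders under payment feedback, the query complexity of {\AR} is $\wt O(\eps^{-5/2})$, with no dependence on $n$.
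\end{theorem}

\begin{remark}
Posting the lowest surviving reserve in order to see second prices is an idea of \cite{CGM15}. A single regular CDF can be learned with $\wt O(\eps^{-5/2})$ pricing queries \cite{LSTW23b}, and regret $\wt\Theta(T^{3/5})$ arises in bilateral trade with regular agents \cite{BDFL26}. Our difficulty is that no single bidder is observed, and that $P$ alone has too little structure \cite{CJLZ25}.
\end{remark}

\subsection{Algorithm Construction}\label{sec:frame}

We first describe a framework that Section~\ref{sec:winner} also uses. Fix a large integer $N$. The \emph{active set} $A$ starts as the grid $\{1/N,\dots,(N-1)/N\}$. By \eqref{eq:rev}, lowering a reserve by $d$ loses at most $d$, and raising a reserve from $[0,1/N]$ to $1/N$ loses at most $1/N$. So the best grid point is $(1/N)$-optimal.

The algorithm runs in phases. The parameter $\eps\ge1/N$ starts at a small constant and is halved after each phase. A phase has three steps.
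\begin{enumerate}
\item \emph{Batch.} Post $\min A$ for $\Theta(K\eps^{-2}\log N)$ rounds, where $K=1$ in this section. For $\min A\le x<1$, let $1-\wh Q(x)$ be the fraction of payments above $x$.

\item \emph{Refine.} A \emph{node} is a set of consecutive points of $A$, and the root is $A$. A node with extreme points $a<b$ has two children: its points in $[a,\frac{a+b}2]$, and the rest. Let $b'$ be the largest point of the left child and $a'$ the smallest point of the right child.

To visit the node, \emph{probe} each of $a,b',a',b$ by posting it $\Theta(\eps^{-2}\log N)$ times. Let $\wh P$ be the frequency of no sale at a probe. A \emph{closing rule} then either \emph{closes} the node and estimates $xP(x)$ at all its points, or \emph{splits} it and visits both children. A one-point node is probed and closed.

\item \emph{Eliminate.} Substitute the estimates into \eqref{eq:rev} to get $\wh R$ on $A$. Remove every $x$ with $\wh R(x)<\max_A\wh R-2C_1\eps$, where $C_1$ is a large constant.
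\end{enumerate}

There are $O(N\log N)$ batches and probes in total. By Claim~\ref{cl:vc}, with probability at least $1-1/N$, all frequencies that we use match their probabilities in the sense of $\approx_{\eps/(2\sqrt K)}$ for batches and $\approx_{\eps/2}$ for probes. We work on this \emph{good event}. With \eqref{eq:QP}, it gives
\begin{equation}\label{eq:good}
|\wh P-P|\le\eps\ \text{ at probes},\qquad|\wh Q-Q|\le\eps(1-P)+\eps^2\ \text{ on }[\min A,1).
\end{equation}
Call a closing rule \emph{sound} if its estimates have error $O(\eps)$ on the good event, whatever $A$ is.

\begin{lemma}[Phases]\label{lem:frame}
With a sound rule, every active reserve in phase $\eps$ is $O(\eps)$-optimal. If at most $L$ nodes are split at each depth, the phase lasts $O((K+L)\eps^{-2}\log^2N)$ rounds.
\end{lemma}

\begin{proof}
Choose $C_1$ so that $|\wh R-R|\le C_1\eps$. Then the best grid point is never removed, and all survivors are $(4C_1\eps+1/N)$-optimal. Diameters at least halve from parent to child, so the tree has depth $O(\log N)$.
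\end{proof}

The \emph{chord} of a function $g$ at a node is the affine function that agrees with $g$ at $a$ and $b$. Let $\gap(g)$ be the larger of the two distances between $g$ and its chord at $b'$ and $a'$. Nodes of equal depth span disjoint intervals, and we call such nodes \emph{disjoint}.

\begin{claim}[Chords]\label{cl:chord}
Let $g$ be convex.
\begin{enumerate}
\item[(a)] On $[a,b']\cup[a',b]$, the function $g$ is within $2\gap(g)$ of its chord.
\item[(b)] Suppose that $g$ is also monotone. For disjoint nodes whose chord slopes have absolute values in $[m,m']$, with $m>0$, we have $\sum\gap(g)/|g(b)-g(a)|\le1+\ln(m'/m)$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) The chord minus $g$ is concave, nonnegative, and zero at $b$. For $x\le b'$, its value at $b'$ is at least $\frac{b-b'}{b-x}\ge\frac12$ times its value at $x$. The right side is symmetric.

(b) By reflection, let $g$ be increasing, with chord slopes $m_1\le m_2\le\cdots$ from left to right. The first term is at most $1$. On the $k$-th node, $g(x)\ge g(a)+m_{k-1}(x-a)$. So the $k$-th term is at most $1-m_{k-1}/m_k\le\ln(m_k/m_{k-1})$, and the sum telescopes.
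\end{proof}

\paragraph{The closing rule for payment feedback.}
For a node, put
\[
\Delta=P(b)-P(a),\qquad\sigma=P(a)(1-P(b)),\qquad\theta=\frac{P(b)}{Q(b)-P(b)} .
\]
Define $\wh\Delta,\wh\sigma,\wh\theta$ in the same way from $\wh P$ and $\wh Q$. Let $C_0$ be a large constant, and use the first case that applies.
\begin{enumerate}
\item[(R1)] If $\wh\Delta\le20\eps$, close the node and estimate $P(x)$ by $\wh P(a)$.
\item[(R2)] If $\wh\Delta^2>\eps\wh\sigma$, split it.
\item[(R3)] Otherwise let $\wh G=\wh P-\wh\theta\wh Q$. If $\gap(\wh G)>C_0\eps$, split the node. If not, close it and estimate $P(x)$ by the chord of $\wh G$ at $x$ plus $\wh\theta\wh Q(x)$.
\end{enumerate}

\subsection{Upper Bound Analysis}

For a node with $\sigma>0$, let $o_i=q_i(b)/F_i(b)$ and $\omega_i=\theta o_i$. Then $1/\theta=\sum_io_i$, so the weights $\omega_i$ sum to $1$. By \eqref{eq:QP}, $P(b)\le\theta\le1/(1-P(b))$. On $[a,b]$, define
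\[
\Gamma_i(x)=P(b)\,o_i\Big(\frac{q_i(b)}{q_i(x)}-1\Big),\qquad\Gamma=-\theta P(b)+\sum_i\omega_i\Gamma_i,
\]
with $\Gamma_i=0$ when $q_i(b)=0$. By regularity, all these functions are convex and nondecreasing.

\begin{lemma}[Hidden Convexity]\label{lem:hidden}
If $\sigma>0$ and $\Delta\le\sigma$, then $|P-\theta Q-\Gamma|\le4\Delta^2/\sigma$ on $[a,b]$. Moreover,
\[
d_i:=\Gamma_i(b)-\Gamma_i(a)\le\min\{\Delta,\ q_i(b),\ q_i(a)-q_i(b)\}.
\]
\end{lemma}

\begin{proof}
Fix $x\in[a,b]$. Let $t_i=1-F_i(x)/F_i(b)$, $\pi=\prod_j(1-t_j)$ and $\pi_i=\prod_{j\ne i}(1-t_j)$. Since $q_i(x)/F_i(b)=o_i+t_i$, we have
\[
\frac{P(x)}{P(b)}=\pi,\qquad\frac{Q(x)}{P(b)}=\pi+\sum_i(o_i+t_i)\pi_i,\qquad\frac{\Gamma_i(x)}{P(b)}=-\frac{o_it_i}{o_i+t_i},
\]
where $0/0=0$. Using $\sum_i\omega_i=1$ and $\pi-\pi_i=-t_i\pi_i$, we obtain
\[
\frac{P-\theta Q-\Gamma}{P(b)}=\theta\Big(1-\pi-\sum_it_i\pi_i\Big)+\sum_i\omega_it_i(1-\pi_i)-\theta\sum_i\frac{o_it_i^2}{o_i+t_i}.
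\]
Let $\tau=\sum_it_i$, so that $\tau\le\ln(1/\pi)\le\Delta/P(a)$. The first bracket is the chance that at least two of $n$ independent events with probabilities $t_i$ occur, so it lies in $[0,\tau^2]$. The two remaining sums also lie in $[0,\tau^2]$. Hence the error is at most
\[
P(b)(1+\theta)\tau^2\le2P(a)\cdot\frac2{1-P(b)}\cdot\frac{\Delta^2}{P(a)^2}=\frac{4\Delta^2}\sigma .
\]
For the second statement take $x=a$, so that $d_i\le P(b)\min\{o_i,t_i\}$. We have $P(b)o_i\le q_i(b)$. Also $P(b)t_i\le P(b)(1-\pi)=\Delta$ and $P(b)t_i\le F_i(b)t_i=q_i(a)-q_i(b)$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
The rule is sound. For large $C_0$, every node split by (R3) satisfies $\sigma\ge\eps$, $\Delta\le\sqrt{2\eps}$ and $\gap(\Gamma)>\eps$.
\end{lemma}

\begin{proof}
By \eqref{eq:good}, $\wh\Delta$ and $\wh\sigma$ have error at most $2\eps$. So (R1) is sound, because $P$ is monotone.

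In (R3) we have $\wh\sigma\ge\wh\Delta^2/\eps\ge20\wh\Delta\ge400\eps$. It follows that $\sigma\ge300\eps$, $\Delta\le\sigma$ and $\Delta^2\le2\eps\sigma$. Both $P(b)$ and $Q(b)-P(b)$ are at least $\sigma$, so $\wh\theta/\theta=1+O(\eps/\sigma)$. On $[a,b]$ we have $1-P\le2(1-P(b))$, so \eqref{eq:good} gives $\wh\theta\,|\wh Q-Q|=O(\eps)$.

By Lemma~\ref{lem:hidden}, $\theta Q$ varies by $O(\Delta)$ on $[a,b]$. Hence $(\wh\theta-\theta)Q$ varies by $O(\eps\Delta/\sigma)=O(\eps)$. Using the lemma again,
\[
P-\wh\theta\wh Q=\Gamma+\text{constant}+O(\eps)\qquad\text{on }[a,b].
\]
In particular $\gap(\wh G)=\gap(\Gamma)+O(\eps)$. If the node is split, then $\gap(\Gamma)>\eps$ for large $C_0$. If it is closed, then $\gap(\Gamma)=O(\eps)$, and Claim~\ref{cl:chord}(a) bounds the estimation error by $O(\eps)$.
\end{proof}

\begin{lemma}[Split Nodes]\label{lem:count}
At each depth, $O(\eps^{-1/2}\log^2N)$ nodes are split.
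\end{lemma}

\begin{proof}
A node split by (R2) has $\Delta\ge\eps$ and $\eps\sigma\le2\Delta^2$. Therefore $P(b)(1-P(a))=\sigma+\Delta\le3\Delta^2/\eps$. One of these two factors is at least $\frac12$, so the other is at most $6\Delta^2/\eps$. The monotone function $\sqrt P-\sqrt{1-P}$ thus grows by at least $\sqrt{\eps/24}$ across the node. So there are $O(\eps^{-1/2})$ such nodes.

Now consider the nodes split by (R3). Let $\kappa_i=\gap(\Gamma_i)/d_i$ if $d_i\ge\eps/2$, and $\kappa_i=0$ otherwise. Since $\gap(\Gamma_i)\le d_i\le\Delta$,
\[
\eps<\gap(\Gamma)\le\frac\eps2+\Delta\sum_i\omega_i\kappa_i,\qquad\text{so}\qquad\sum_i\omega_i\kappa_i\ge\sqrt{\eps/8}.
\]
Suppose that $d_i\ge\eps/2$. Then $\kappa_i$ is the ratio in Claim~\ref{cl:chord}(b) for $g=1/q_i$. By Lemma~\ref{lem:hidden}, the chord slope of $1/q_i$ lies in $[\eps/2,2N/\eps]$. So, for each bidder $i$, the sum of $\kappa_i$ over our nodes is $O(\log N)$.

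Group the nodes by the dyadic range of $\theta\in[\eps,1/\eps]$. There are $O(\log N)$ groups. Since $o_i$ decreases from left to right, every $\omega_i$ in a group is at most twice its value at the group's leftmost node. Those values sum to $1$. Hence $\sum_i\omega_i\kappa_i$ sums to $O(\log N)$ over the group, which therefore has $O(\eps^{-1/2}\log N)$ nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:payment}]
Run all phases with $\eps\ge1/N$ and output any active reserve. By Lemmas~\ref{lem:frame}, \ref{lem:sound} and~\ref{lem:count}, on the good event this takes $\wt O(N^{5/2})$ rounds and the output is $O(1/N)$-optimal. We stop the algorithm if it exceeds this budget.
\end{proof}

\section{$\wt O(\eps^{-9/4})$ and $\wt O(\eps^{-13/6})$ Upper Bounds for Winner Feedback}\label{sec:winner}

In this section, hidden constants may depend on $n$.

\begin{theorem}\label{thm:winner}
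Fix $n\ge2$. Under winner feedback, the query complexity of {\AR} is $\wt O(\eps^{-9/4})$ for regular bidders and $\wt O(\eps^{-13/6})$ for MHR bidders.
\end{theorem}

\begin{remark}
Winners and prices identify independent value distributions \cite{AH02}. The integral equations below, and the idea of solving them over short intervals, appear in the estimation results of \cite{CDIZ22}. We need the precise dependence of the error on the amount of competition, with no bounds on the densities.
\end{remark}

\subsection{Algorithm Construction}

Use the framework of Section~\ref{sec:frame}, with $K=\eps^{-1/4}$ for regular bidders and $K=\eps^{-1/6}$ for MHR bidders. Let $\nu=\eps^2/K$. For an interval $J\subseteq(\min A,1)$, the batch estimates
\[
W_i(J):=\int_Jq_i\dd U_i=\Pr[\text{bidder $i$ wins and pays a price in $J$}].
\]
A probe at $x$ estimates $P(x)$. It also estimates each $1-U_i(x)$, because $U_i(x)$ is the probability that there is no sale or that $i$ wins at price exactly $x$.

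Call a regular instance \emph{plausible} at a node if it matches these frequencies, from the batch and the node's four probes, to the accuracy required by the good event. The true instance is plausible. We mark the functions of another plausible instance by tildes. Then
\begin{equation}\label{eq:plaus}
\wt W_i(J)\approx_{\sqrt\nu}W_i(J)\ \text{ for }J\subseteq[a,b],\qquad\wt P\approx_\eps P\ \text{ and }\ 1-\wt U_i\approx_\eps1-U_i\ \text{ at the probes}.
\end{equation}

\paragraph{The closing rule for winner feedback.}
Close the node if, at each of its points $x$, all plausible instances agree on $x\wt P(x)$ to within $C_0\eps$. In that case use the values of any one of them. This rule is sound, so it remains to count splits.

\subsection{Upper Bound Analysis}

Fix a node and a plausible instance. The \emph{leader} is a bidder with the largest $q_i(a)$; we give the leader index $1$. Put
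\[
p=P(a),\qquad s=q_1(a),\qquad\eta=1-U_1(a),\qquad\Delta=P(b)-P(a),\qquad\delta=U_1(b)-U_1(a).
\]
The node is \emph{light} if $\eta\le K^2\eps$, and \emph{heavy} otherwise. Let $c=c(n)$ be a small constant, and start the phases at $\eps\le c^2$. The node is \emph{calm} if
\[
\eps\le\Delta\le cps,\qquad b\le2a,\qquad\text{and, when it is heavy,}\quad\delta\le c\eta .
\]
Until $c$ is fixed in Lemma~\ref{lem:heavy}, hidden constants do not depend on $c$.

Suppose that the node is calm. We measure errors by
\[
\xi_i=p\ln(\wt F_i/F_i),\qquad z_i=\wt U_i-U_i,\qquad D=\wt F_1-F_1 .
\]
Since $F_i=P/U_i$, \eqref{eq:plaus} gives $\xi_i=O(\eps)$ and $z_i=O(\eps)$ at the probes. Both $P$ and $\wt P$ grow by a factor $1+O(cs)$ across the node, so each of their factors does too. Hence, on $[a,b]$,
\begin{equation}\label{eq:stable}
F_i,\wt F_i=F_i(a)(1+O(cs)),\qquad q_1,\wt q_1\asymp s,\qquad|\xi_1|\asymp U_1(a)|D| .
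\end{equation}

For $a\le x\le y\le b$, the definition of $W_1$ gives
\[
z_1(y)-z_1(x)=\int_x^y\frac{\mathrm d(\wt W_1-W_1)}{\wt q_1}+\int_x^y\frac D{\wt q_1}\dd U_1 .
\]
The function $1/\wt q_1$ is monotone and $O(1/s)$, and $W_1([a,b])\le s\delta$. Applying \eqref{eq:plaus} to the superlevel sets of $1/\wt q_1$ yields
\begin{equation}\label{eq:z1}
|z_1(y)-z_1(x)|=O\Big(\sqrt{\frac{\nu\delta}s}+\frac\nu s+\frac\delta s\max_{[x,y]}|D|\Big)=O\Big(\eps+c\max_{[x,y]}|\xi_1|\Big).
\end{equation}
The last step uses $\delta\le csU_1(a)$ and $s\ge\eps$.

\begin{lemma}[Light Nodes]\label{lem:light}
At every point of a calm light node, $|\wt P-P|=O(\eps+s^2\gap(1/q_1))$.
\end{lemma}

\begin{proof}
Here $U_1(a)\ge\frac12$, so $D=O(\eps)$ at the probes. The convex functions $1/q_1$ and $1/\wt q_1$ therefore differ by $O(\eps/s^2)$ at the probes. Applying Claim~\ref{cl:chord}(a) to both gives $|D|=O(\eps+s^2\gap(1/q_1))$ on $[a,b']\cup[a',b]$. By \eqref{eq:z1}, started at $a$ and at $a'$, the same bound holds for $|z_1|$. Finally, $|\wt P-P|\le|D|+|z_1|$.
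\end{proof}

\begin{lemma}[Heavy Nodes]\label{lem:heavy}
If $c$ is small enough, then on a calm heavy node,
\[
|\wt P-P|=O\Big(\eps+\frac{\eps\Delta}{\min\{\sqrt\eta,K\eta\}}\Big).
\]
\end{lemma}

\begin{proof}
Let $X=\max_i\max_{[a,b]}|\xi_i|$ and $E=\eps+cX$. We first bound the errors of the bidders $j\ge2$, and then the error of the leader. The first claim says that errors tend to correct themselves.

\begin{claim}\label{cl:drift}
If $\xi_j\le-\eps$ on $[x,y]$, then $z_j(y)-z_j(x)\le O(\eps)$. If $\xi_j\ge\eps$ on $[x,y]$, then $z_j(x)-z_j(y)\le O(\eps)$.
\end{claim}

\begin{proof}
Exchanging the two instances exchanges the two statements, so we prove the first. Let $\tau=\eps/2$ and $g=1/(q_j+\tau)\in[\frac12,\frac1\tau]$. On $[x,y]$ we have $\wt F_j\le(1-\tau)F_j$, and hence $g\,\wt q_j\ge1-\tau$.

By \eqref{eq:plaus}, $\wt W_j(J)\le(1+\gamma)W_j(J)+(1+1/\gamma)\nu$ for every $\gamma>0$. Apply this to the interval $J=[x,y]\cap\{g>t\}$ with $\gamma=\tau\max\{t,\frac12\}$, and integrate over $t\in[0,1/\tau]$. This gives
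\[
(1-\tau)\big(\wt U_j(y)-\wt U_j(x)\big)\le\int_x^yg\dd\wt W_j\le\int_x^y(g+\tau g^2)\,q_j\dd U_j+O\Big(\frac\nu\tau\ln\frac1\tau\Big).
\]
Now $(g+\tau g^2)q_j=(1+\tau g)(1-\tau g)\le1$. The last term is $O(\eps\ln(1/\eps)/K)=O(\eps)$.
\end{proof}

\begin{claim}\label{cl:others}
On $[a,b]$, we have $\xi_j=O(E)$ for every $j\ge2$.
\end{claim}

\begin{proof}
Let $w_i=F_i(a)z_i$. By \eqref{eq:stable}, $w_i=\sum_{k\ne i}\xi_k+O(cX)$. By \eqref{eq:z1}, $w_1=O(E)$, so $\sum_{k\ge2}\xi_k=O(E)$. If $\bar w$ is the mean of $w_2,\dots,w_n$, it follows that
\[
\xi_j=\bar w-w_j+O(E)\qquad(j\ge2).
\]
So it suffices to bound the \emph{spread} $\max_{j\ge2}w_j-\min_{j\ge2}w_j$.

By Claim~\ref{cl:drift}, there is $E'=O(E)$ with three properties. The spread at $a$ is at most $E'$. No $w_j$ rises by $E'$ over an interval on which $w_j\ge\bar w+E'$. No $w_j$ falls by $E'$ over an interval on which $w_j\le\bar w-E'$.

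Suppose that the spread exceeds $2nE'$ at $y$. All our functions are continuous, so there is a last point $x<y$ where it equals $2nE'$. Let $m=\max_{j\ge2}w_j(x)$. Suppose that some $w_j$ reaches $m+E'$ in $[x,y]$, and take the first point $y'$ where this happens. On $[x,y']$ the maximum is at most $m+E'$ and the spread is at least $2nE'$, so $\bar w\le m-E'$. Between its last visit to $m$ and $y'$, this $w_j$ rises by $E'$ while staying at least $\bar w+E'$. That is a contradiction.

So the maximum rises by less than $E'$ on $[x,y]$. Likewise the minimum falls by less than $E'$. The spread is therefore always at most $(2n+2)E'$.
\end{proof}

For the leader, we use the auctions that the leader loses. Let $\mu=\sum_{j\ge2}q_j/F_j$ and $S=U_1(1+\mu)$. Then $Q=F_1S+q_1U_1$, and so
\[
\sum_{j\ge2}\mathrm dW_j=\mathrm dQ-q_1\dd U_1=\mathrm d(F_1S)-U_1\dd F_1 .
\]
Subtract this from the same identity for the plausible instance, and integrate by parts:
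\begin{equation}\label{eq:loser}
\Big[\wt\mu\,\wt U_1D\Big]_a^x=\sum_{j\ge2}(\wt W_j-W_j)([a,x])-\Big[F_1(\wt S-S)\Big]_a^x-\int_a^xD\dd\wt U_1+\int_a^xz_1\dd F_1 .
\end{equation}

At the probes, \eqref{eq:plaus} gives $z_1=O(\eps\sqrt\eta)=O(c\eta)$. So $1-U_1$ and $1-\wt U_1$ are both $\eta(1+O(c))$ on $[a,b]$. In any instance, $\mu\asymp(1-U_1)/\min_{j\ge2}F_j$. Hence $\mu,\wt\mu\asymp\mu_0$ on $[a,b]$, where $\mu_0:=\mu(a)\ge\eta$. In particular $\wt\mu\,\wt U_1|D|\asymp\mu_0|\xi_1|$, which is $O(\mu_0\eps)$ at $a$. We now bound the four terms on the right of \eqref{eq:loser}.
\begin{enumerate}
\item We have $W_j([a,b])\le q_j(a)\Delta/F_j(a)\le\mu_0\Delta$. By \eqref{eq:plaus}, the first term is
\[
O\big(\sqrt{\nu\mu_0\Delta}+\nu\big)=\mu_0\cdot O\big(\sqrt{\nu\Delta/\eta}+\eps\big).
\]
\item As a function of $(\ln F_j)_{j\ge2}$, the quantity $S$ has partial derivatives $U_1\sum_{k\ne1,j}q_k/F_k$. These are $O(U_1(a)\mu_0)$ on the segment between the two instances. By Claim~\ref{cl:others}, the second term is $O(\mu_0E)$.
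\item The increase of $\wt U_1$ on $[a,b]$ is both $O(cU_1(a))$ and $O(c\eta)$. Since $U_1(a)+\eta=1$, it is $O(c\eta U_1(a))$. So the third term is $O(c\mu_0X)$.
\item If $\eta\ge\frac12$, then \eqref{eq:z1} bounds the fourth term by $O(E)=O(\mu_0E)$. Otherwise $|D|=O(X)$ and $F_1(b)-F_1(a)\le\min\{2\Delta,s\}\le\sqrt{2\Delta s}$. The first bound in \eqref{eq:z1} gives
\[
|z_1|=O\Big(\eps\sqrt\eta+\sqrt{\frac{\nu\eta}s}+\frac\nu s+\frac{c\eta X}s\Big).
\]
So the fourth term is $\eta\cdot O\big(\eps\Delta/\sqrt\eta+\sqrt{\nu\Delta/\eta}+E\big)$.
\end{enumerate}
Divide \eqref{eq:loser} by $\mu_0$, and note that $\sqrt{\nu\Delta/\eta}\le\eps+\eps\Delta/(K\eta)$. With Claim~\ref{cl:others}, this gives
\[
X=O\Big(\eps+\frac{\eps\Delta}{\min\{\sqrt\eta,K\eta\}}\Big)+O(cX).
\]
Fix $c$ so that the last term is at most $X/2$. The lemma follows, since $|\wt P-P|=O(X)$.
\end{proof}

We now use the fact that active reserves are nearly optimal.

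\begin{lemma}[Split Nodes]\label{lem:count2}
For large $C_0$, at each depth $O(K\log^3N)$ nodes are split.
\end{lemma}

\begin{proof}
Choose $C_0$ large in terms of the constants above. A node with $\Delta<\eps$ is then closed, since $\wt P$ is monotone. By Lemmas~\ref{lem:light} and~\ref{lem:heavy}, a calm node is split only if
\begin{equation}\label{eq:split}
b\,s^2\gap(1/q_1)>\eps\quad\text{(light)},\qquad\text{or}\qquad b\,\Delta>\min\{\sqrt\eta,K\eta\}\quad\text{(heavy)}.
\end{equation}
We count the nodes of each leader separately. If no other bidder reaches $x$, the payment at reserve $x$ is $x\mathbf 1[v_1\ge x]$. So $xq_1(x)\le R(x)\le xq_1(x)+1-U_1(x)$. By Lemma~\ref{lem:frame},
\begin{equation}\label{eq:near}
xq_1(x)\le R^*\ \text{ for all }x,\qquad R^*-xq_1(x)\le1-U_1(x)+O(\eps)\ \text{ for }x\in A .
\end{equation}

\emph{Nodes that are not calm.} Such a split node has $\Delta\ge\eps$. If $\Delta>cps\ge cp(1-p)/n$, then $(P+\eps)/(1-P+\eps)$ grows by a factor $1+\Omega(1)$ across it. If $b>2a$, the reserve doubles. If the node is heavy and $\delta>c\eta$, then $1-U_1$ shrinks by a factor $1-c$ from a value above $\eps$. Each of these happens at $O(\log N)$ disjoint nodes.

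\emph{Calm light nodes.} Group them by the dyadic ranges of $a$ and $s$, giving $O(\log^2N)$ groups. On the interval spanned by a group, consider
\[
g(x)=\frac1{q_1(x)}-\frac x{R^*}=\frac{R^*-xq_1(x)}{q_1(x)R^*}.
\]
This function is convex. By \eqref{eq:near}, it takes values in $[0,Y]$ for some $Y\asymp K^2\eps/(as^2)$. By \eqref{eq:split}, each split node has $\gap(g)=\gap(1/q_1)=\Omega(Y/K^2)$.

Fix a minimizer of $g$, discard the at most one node that spans it, and treat the two sides separately. On each side $g$ is monotone, so at most $K$ nodes have $|g(b)-g(a)|\ge Y/K$. Every other node contributes $\Omega(1/K)$ to the sum in Claim~\ref{cl:chord}(b), and its chord slope has absolute value between $\Omega(Y/K^2)$ and $YN$. So the group has $O(K\log N)$ split nodes.

\emph{Calm heavy nodes, regular bidders.} Here $\eta>K^2\eps=K^{-2}$. Thus \eqref{eq:split} forces $\Delta>1/K$, which holds for at most $K$ disjoint nodes.

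\emph{Calm heavy nodes, MHR bidders.} Here $\eta>K^{-4}$, so \eqref{eq:split} forces $b\Delta>\sqrt\eta/K$. Group the nodes by the dyadic ranges of $a$ and $\eta$. Let $u<v$ be the extreme points of a group, so that $v\le4u$, and let $m=(u+v)/2$. Log-concavity of $q_1$ and \eqref{eq:near} give
\[
R^*\ge mq_1(m)\ge m\sqrt{q_1(u)q_1(v)}\ge\frac m{\sqrt{uv}}\big(R^*-O(\eta)\big).
\]
Since $1+\frac18(1-u/v)^2\le m/\sqrt{uv}\le\frac54$, we get $R^*(1-u/v)^2=O(\eta)$. Using \eqref{eq:near} again,
\[
u\big(P(v)-P(u)\big)\le u\big(q_1(u)-q_1(v)\big)+O(\eta)\le R^*(1-u/v)+O(\eta)=O(\sqrt\eta).
\]
So $\sum b\Delta=O(\sqrt\eta)$ over the group. Each of the $O(\log^2N)$ groups therefore has $O(K)$ split nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:winner}]
By Lemmas~\ref{lem:frame} and~\ref{lem:count2}, phase $\eps$ lasts $O(K\eps^{-2}\log^5N)$ rounds. Here $K\eps^{-2}$ is $\eps^{-9/4}$ for regular bidders and $\eps^{-13/6}$ for MHR bidders. Conclude as in the proof of Theorem~\ref{thm:payment}.
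\end{proof}

\appendix

\section{Regret Bounds}\label{sec:regret}

\begin{corollary}
For every $n\ge2$, the minimax regret of {\AR} is
\begin{enumerate}
\item[(i)] $\wt\Theta(T^{3/5})$ for regular or MHR bidders under payment feedback, uniformly in $n$;
\item[(ii)] $\wt\Theta(T^{5/9})$ for regular bidders under winner feedback;
\item[(iii)] $\wt\Theta(T^{7/13})$ for MHR bidders under winner feedback.
\end{enumerate}
The upper bounds in (ii) and (iii) hide constants depending on $n$.
\end{corollary}

\begin{proof}
Let $\alpha$ be $\frac52$, $\frac94$ or $\frac{13}6$, respectively. The claimed rate is $T^{1-1/\alpha}$.

For the lower bound we use the reduction of \cite{CJLZ25}. Take the least admissible $K$ with $c'K\eps^{-2}\ge T$ in Lemma~\ref{lem:id}, so that $\eps\asymp T^{-1/\alpha}$. Let $\wh r$ be the reserve of a uniformly random round. On some $\bF^k$, the expected number of reserves outside $I_k$ is then at least $T/2$. By Lemma~\ref{lem:flat}, the regret is at least $\eps T/16$. Further bidders are added as in the proof of Theorem~\ref{thm:lower}.

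For the upper bound, take $N=T$. Run the phases with $\eps\ge T^{-1/\alpha}$ and then keep posting one active reserve, stopping whenever round $T$ is reached. On the good event, phase $\eps$ lasts $O(\eps^{-\alpha}\log^5T)$ rounds, and each of them loses $O(\eps)$ by Lemma~\ref{lem:frame}. The good event fails with probability at most $1/T$. The regret is therefore at most
\[
\sum_{\text{phases }\eps}O\big(\eps^{1-\alpha}\log^5T\big)+O\big(T\cdot T^{-1/\alpha}\big)+1=\wt O\big(T^{1-1/\alpha}\big).\qedhere
\]
\end{proof}

\end{document}
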